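\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Growth of trace polynomials]{Maximal and typical growth\\ of trace polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The trace of a word $w$ in two matrices $A,B\in\SL_2(\C)$ is an integer polynomial $f_w$ in the traces of $A$, $B$ and $AB$. Kapovich \cite{K} asked for the maximal exponential growth rate of the coefficients of $f_w$, and whether they have a growth rate when $w$ is random.

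We answer both questions. For a word of length $n$, the sum of the absolute values of the coefficients is at most the $n$-th Lucas number, with equality only for powers of a generator. The largest possible coefficient is of order $\varphi^n/\sqrt n$, where $\varphi$ is the golden ratio. For random reduced words and random positive words the growth rate exists almost surely. It is the maximum of a family of Lyapunov exponents, and lies strictly between $0$ and $\log\varphi$. We also prove the central limit theorems for the degree of $f_w$ asked for in \cite{K}.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

We study two problems on the size of trace polynomials, an extremal one and a probabilistic one.

The extremal problem is to find how large the coefficients of the trace polynomial of a word of length $n$ can be. The probabilistic problem is to decide whether, for a random word, they grow at a definite exponential rate. Both are posed by Kapovich in \cite[Section 10]{K}.

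The existence of trace polynomials goes back to Vogt and Fricke, see \cite{G,H}. They can be computed recursively from the Cayley--Hamilton identity, and this easily gives some exponential upper bound for the coefficients. In the other direction, it is noted in \cite{K} that powers of a generator make the base of the exponential at least the golden ratio. That paper also shows that the degree of the trace polynomial is asymptotic to $5n/6$ for random cyclically reduced words and to $3n/4$ for unbiased random positive words, and asks for the fluctuations.

\bigskip
Here we show that the golden ratio is the exact base, and we solve the extremal problem for the sum of the coefficients in every length. We then prove that the typical rate exists and is strictly smaller.

\bigskip
We now fix the notation. Let $F$ be the free group on $a,b$. For $w\in F$ there is a unique polynomial $f_w\in\Z[x,y,z]$ such that
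\begin{equation}
\tr w(A,B)=f_w(\tr A,\tr B,\tr AB)\qquad\text{for all }A,B\in\SL_2(\C).
\end{equation}
It depends only on the conjugacy class of $w$, so we may assume that $w$ is cyclically reduced.

\begin{definition}
We denote by $L(w)$ the sum, and by $H(w)$ the maximum, of the absolute values of the coefficients of $f_w$.
\end{definition}

Let $\varphi=(1+\sqrt5)/2$, and let $\ell_n=\varphi^n+(-\varphi)^{-n}$ be the Lucas numbers:
\[
\ell_0=2,\qquad \ell_1=1,\qquad \ell_n=\ell_{n-1}+\ell_{n-2}.
\]

\begin{theorem}\label{thm:L}
Every cyclically reduced word $w$ of length $n$ satisfies
\[
L(w)\le \ell_n .
\]
Equality holds if, and only if, $w$ is one of $a^{\pm n}$, $b^{\pm n}$.
\end{theorem}

\begin{theorem}\label{thm:H}
There are constants $c,C>0$ such that, for all $n\ge1$,
\[
c\,\frac{\varphi^n}{\sqrt n}\le\max_{|w|=n}H(w)\le C\,\frac{\varphi^n}{\sqrt n}.
\]
\end{theorem}

In particular, both growth constants in Kapovich's extremal problem are equal to $\varphi$.

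\medskip
For the probabilistic problem, let $W_n=\xi_1\cdots\xi_n$, where $(\xi_i)$ is one of the following stationary Markov chains.
\begin{itemize}
\item[(R)] The letter $\xi_1$ is uniform in $\{a^{\pm1},b^{\pm1}\}$, and $\xi_{i+1}$ is uniform among the three letters different from $\xi_i^{-1}$. Thus $W_n$ is a uniform reduced word.
\item[(P)] The letters are independent, equal to $a$ with probability $p\in(0,1)$ and to $b$ with probability $q=1-p$.
\end{itemize}
To a point $\theta=(x,y,\zeta)$ of the compact set
\[
\K=\{(x,y,\zeta)\in\C^2\times\C^*:\ |x|=|y|=|\zeta+\zeta^{-1}|=1\}
\]
we associate the matrices
\begin{equation}\label{eq:AB}
A=\begin{pmatrix}x&-1\\1&0\end{pmatrix},\qquad
B=\begin{pmatrix}0&\zeta\\-\zeta^{-1}&y\end{pmatrix}.
\end{equation}
The traces of $A$, $B$, $AB$ are $x$, $y$, $z=\zeta+\zeta^{-1}$, and they run through the whole unit torus. We write $w(\theta)=w(A,B)$ and use the Euclidean operator norm. By subadditivity, the Lyapunov exponent
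\begin{equation}
\gamma(\theta)=\lim_{m\to\infty}\gamma_m(\theta)=\inf_m\gamma_m(\theta),\qquad
\gamma_m(\theta)=\frac1m\,\E\log\|W_m(\theta)\|,
\end{equation}
exists and is upper semicontinuous. Hence we can define
\begin{equation}
\lambda=\max_{\theta\in\K}\gamma(\theta).
\end{equation}
This number depends on the model.

\begin{theorem}\label{thm:random}
In both models $0<\lambda<\log\varphi$. For every $\ve>0$ there are $c,C>0$ such that
\[
\PP\left(\left|\tfrac1n\log L(W_n)-\lambda\right|>\ve\right)\le Ce^{-cn},
\]
and the same holds for $H(W_n)$. In particular, almost surely,
\[
\lim_{n\to\infty}\tfrac1n\log L(W_n)=\lim_{n\to\infty}\tfrac1n\log H(W_n)=\lambda .
\]
\end{theorem}

\begin{remark}
(i) In model (R), the word $W_n$ is cyclically reduced with probability at least $2/3$. So the theorem also holds for uniform cyclically reduced words, with the same $\lambda$.

(ii) We do not obtain a closed formula for $\lambda$.
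\end{remark}

The fluctuations of the degree are much easier, and we include them for completeness.

\begin{theorem}\label{thm:clt}
For a uniform cyclically reduced word $W_n$ of length $n$, the variable $(\deg f_{W_n}-5n/6)/\sqrt n$ converges in law to a centered Gaussian of variance $1/18$. In model {\rm(P)}, the variable $(\deg f_{W_n}-(1-pq)n)/\sqrt n$ converges in law to a centered Gaussian of variance $pq(1-3pq)$.
\end{theorem}

\bigskip
The main tool is Proposition~\ref{prop:rules}. It gives five trace identities, one of which shortens any given long word. The first identity has the same cost as the Fibonacci recursion, and the other four are strictly cheaper. Theorem~\ref{thm:random} uses in addition the theory of products of random matrices \cite{BQ,F}.

\section{Words of maximal growth}

The polynomial $f_w$ does not change under cyclic permutations of $w$, or under the substitution $(a,b)\mapsto(a^{-1},b^{-1})$. The substitution $(a,b)\mapsto(b,a)$ exchanges $x$ and $y$. We call the compositions of these operations \emph{symmetries}. They preserve $L$, $H$ and the degrees of the monomials. Recall that
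\[
f_{ab^{-1}}=xy-z,\qquad \kappa:=f_{aba^{-1}b^{-1}}=x^2+y^2+z^2-xyz-2 .
\]

\subsection{Five reduction rules}

\begin{proposition}\label{prop:rules}
Let $w$ be a cyclically reduced word of length $n\ge2$. Up to a symmetry, either $w$ is one of $ab$, $ab^{-1}$, $aba^{-1}b^{-1}$, or one of the following holds. In each case the word is written without cancellation, and $v$ may be empty.
\begin{enumerate}
\item $w=a^2v$, and $f_w=xf_{av}-f_v$.
\item $n\ge4$ is even, $w=abav$, and $f_w=zf_{av}-f_{b^{-1}v}$.
\item $n\ge4$ is even, $w=(ab^{-1})^2v$, and $f_w=(xy-z)f_{ab^{-1}v}-f_v$.
\item $n\ge6$ is even, $w=aba^{-1}bav$, and
\[
f_w=(xyz-x^2-z^2+1)f_{av}-(xy-z)f_{b^{-1}v}+xf_v .
\]
Moreover, $v=b^{-1}$ if $n=6$.
\item $n=4k\ge8$, $w=u^k$ with $u=aba^{-1}b^{-1}$, and $f_w=\kappa f_{u^{k-1}}-f_{u^{k-2}}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with the identities. Every $M\in\SL_2(\C)$ satisfies $M^2=(\tr M)M-I$. Taking $M=A$, $M=AB^{-1}$ and $M=u(A,B)$ gives (1), (3) and (5). Taking $M=AB$ and $M=BA^{-1}$ gives
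\[
ABA=zA-B^{-1},\qquad BA^{-1}B=(xy-z)B-A .
\]
The first of these gives (2). Together with $A^3=(x^2-1)A-xI$, they give
\begin{align*}
ABA^{-1}BA&=(xy-z)ABA-A^3\\
&=(xyz-x^2-z^2+1)A-(xy-z)B^{-1}+xI,
\end{align*}
which proves the identity in (4).

It remains to see that the list is complete. If two cyclically consecutive letters of $w$ are equal, we are in case (1). Otherwise the letters alternate between $a^{\pm1}$ and $b^{\pm1}$, so $n$ is even. The case $n=2$ gives $ab$ or $ab^{-1}$.

Let $n\ge4$, and consider the cyclic sequence of the signs of the exponents. Three consecutive equal signs give case (2), and four consecutive alternating signs give case (3). Suppose that neither pattern occurs. Then the maximal runs of equal signs have length $1$ or $2$, and two runs of length $1$ are never adjacent.

If some run has length $1$, both neighboring runs have length $2$. They are distinct, because $n\ge4$. So, up to a global sign, the sequence contains ${+}{+}{-}{+}{+}$, followed by a minus sign. This is case (4). If all runs have length $2$, then $w$ is a power of $u$, up to a symmetry.
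\end{proof}

The words on the right-hand sides of these identities need not be cyclically reduced. Cyclic reduction lowers the length by an even number, and this will be harmless in both inductions below.

\subsection{The sum of the coefficients}

Rule (1) gives, for $n\ge1$, the classical formula
\begin{equation}\label{eq:dickson}
f_{a^n}=\sum_{0\le j\le n/2}(-1)^j\frac n{n-j}\binom{n-j}{j}x^{n-2j}.
\end{equation}
The two terms of $xf_{a^{n-1}}-f_{a^{n-2}}$ contribute with the same sign to each monomial. Hence $L(a^n)=\ell_n$.

\begin{proof}[Proof of Theorem~\ref{thm:L}]
We use induction on $n$. The cases $n=0,1$ are clear. Since $\ell_m\le\ell_{m+2}$ for all $m\ge0$, the induction hypothesis gives $L(w')\le\ell_m$ for every word $w'$ written with $m<n$ letters, reduced or not. We also use that the sum of the absolute values of the coefficients is subadditive and submultiplicative.

For the three exceptional words of Proposition~\ref{prop:rules} we have
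\[
L(ab)=1<\ell_2,\qquad L(ab^{-1})=2<\ell_2,\qquad L(aba^{-1}b^{-1})=6<\ell_4 .
\]

In case (1),
\[
L(w)\le L(av)+L(v)\le\ell_{n-1}+\ell_{n-2}=\ell_n .
\]
The word $av$ is cyclically reduced. So equality forces $av=a^{n-1}$ by induction, that is, $w=a^n$.

We show that the inequality is strict in the other four cases.

In case (2), $L(w)\le2\ell_{n-2}<\ell_n$, because $\ell_{n-2}<\ell_{n-1}$ for $n\ge4$.

In case (3) with $n=4$, we have $L(w)\le2\cdot2+2=6<7$. For $n\ge6$,
\[
L(w)\le2\ell_{n-2}+\ell_{n-4}<2\ell_{n-2}+\ell_{n-3}=\ell_n .
\]

In case (4) with $n=6$, the words $av$, $b^{-1}v$, $v$ are $ab^{-1}$, $b^{-2}$, $b^{-1}$. Therefore $L(w)\le4\cdot2+2\cdot3+1=15<18$. For $n\ge8$ we have $\ell_{n-4}<2\ell_{n-5}$, so
\[
L(w)\le6\ell_{n-4}+\ell_{n-5}<5\ell_{n-4}+3\ell_{n-5}=\ell_n .
\]

In case (5) we have $2\ell_{n-8}<\ell_{n-4}$, so
\[
L(w)\le6\ell_{n-4}+\ell_{n-8}<7\ell_{n-4}-\ell_{n-8}=\ell_n .\qedhere
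\]
\end{proof}

\subsection{The largest coefficient}

To gain the factor $\sqrt n$, we repeat the induction while keeping track of degrees. Rules (2)--(5) shift the degree in a different way from rule (1). We therefore use a majorant which varies slowly with the degree, so that the savings in these four rules pay for the shifts.

Fix $\eta=1/300$, and define positive functions $h_n$ on $\Z$ by
\begin{equation}\label{eq:h}
h_0(k)=h_1(k)=e^{-\eta|k|},\qquad
h_n(k)=\varphi^{-1}h_{n-1}(k-1)+\varphi^{-2}h_{n-2}(k).
\end{equation}
We shall also use the standard estimate
\begin{equation}\label{eq:stirling}
\max_j\binom{m-j}{j}\asymp\frac{\varphi^m}{\sqrt m}.
\end{equation}
It follows from Stirling's formula, since these binomial coefficients are unimodal in $j$, with maximum at $j=\frac{5-\sqrt5}{10}m+O(1)$.

\begin{lemma}\label{lem:h}
For $i\ge0$ and $0\le j\le n$ we have
\[
h_{n-j}(k-i)\le e^{(i+j)\eta}h_n(k).
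\]
Moreover, $\sup_kh_n(k)=O(n^{-1/2})$.
\end{lemma}

\begin{proof}
Let $J=[e^{-\eta},e^\eta]$. The property $h_n(k-1)/h_n(k)\in J$ holds for $n=0,1$. It is preserved by shifts and by positive linear combinations, so it holds for all $n$. Next,
\[
\frac{h_n(k)}{h_{n-1}(k)}=\varphi^{-1}\frac{h_{n-1}(k-1)}{h_{n-1}(k)}+\varphi^{-2}\frac{h_{n-2}(k)}{h_{n-1}(k)} .
\]
As $\varphi^{-1}+\varphi^{-2}=1$, induction shows that this ratio also lies in $J$. This proves the first claim.

The function $\varphi^nh_n$ is the convolution of $e^{-\eta|k|}$ with the sequence of coefficients of the polynomial $P_n(t)$ defined by
\[
P_0=1,\qquad P_1=\varphi,\qquad P_n=tP_{n-1}+P_{n-2}.
\]
For $n\ge1$ we have $P_n=\varphi Q_n+Q_{n-1}$, where $Q_0=0$ and $Q_n=\sum_j\binom{n-1-j}{j}t^{n-1-2j}$. The second claim follows from \eqref{eq:stirling}, because $e^{-\eta|k|}$ is summable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H}]
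The lower bound follows from \eqref{eq:dickson} and \eqref{eq:stirling}.

For the upper bound, let $L_k(w)$ be the sum of the absolute values of the coefficients of the monomials of total degree $k$ in $f_w$. We claim that there is a constant $C$ such that every word $w$ written with $n$ letters satisfies
\begin{equation}\label{eq:majorant}
L_k(w)\le C\varphi^nh_n(k)\qquad\text{for all }k\in\Z .
\end{equation}
Choose $C$ so that this holds for $n\le7$, and argue by induction. By \eqref{eq:h}, $\varphi^{n-2}h_{n-2}\le\varphi^nh_n$. So we may assume that $w$ is cyclically reduced, and apply Proposition~\ref{prop:rules}.

In case (1), the inequality $L_k(w)\le L_{k-1}(av)+L_k(v)$ and the recursion \eqref{eq:h} give \eqref{eq:majorant}.

In cases (2)--(5), the polynomial $f_w$ is a sum of terms $\alpha\mu f_{w'}$. Here $\alpha\in\Z$, $\mu$ is a monomial of some degree $i$, the word $w'$ has $n-j$ letters, and $i+j\le8$. By induction and Lemma~\ref{lem:h}, such a term contributes at most
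\[
|\alpha|\varphi^{-j}e^{8\eta}\cdot C\varphi^nh_n(k)
\]
to $L_k(w)$. The sums of the numbers $|\alpha|\varphi^{-j}$ in the four cases are
\[
2\varphi^{-2},\qquad 2\varphi^{-2}+\varphi^{-4},\qquad 6\varphi^{-4}+\varphi^{-5},\qquad 6\varphi^{-4}+\varphi^{-8}.
\]
They are approximately $0.764$, $0.910$, $0.966$ and $0.897$, and all are less than $0.97$. Since $0.97\,e^{8\eta}<1$, this proves \eqref{eq:majorant}.

Finally, $H(w)\le\max_kL_k(w)$, and Lemma~\ref{lem:h} gives the upper bound.
\end{proof}

\section{Growth along random words}

It follows by induction from Proposition~\ref{prop:rules} that $\deg f_w\le n$ for a word of length $n$. By Cauchy's formula on the unit torus,
\begin{equation}\label{eq:compare}
H(w)\le\max_{\theta\in\K}|\tr w(\theta)|\le L(w)\le(n+1)^3H(w).
\end{equation}
So it is enough to estimate the maximum in the middle.

\subsection{Matrices with traces of modulus one}

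\begin{lemma}\label{lem:elementary}
Let $\theta\in\K$. If the group generated by $A$ and $B$ has a finite orbit on the projective line, then $\|w(\theta)\|=O(|w|+1)$. In particular, $\gamma(\theta)=0$.
\end{lemma}

\begin{proof}
If the orbit has at least three points, the group is finite.

If it has two points, then exactly two of $A,B,AB$ exchange them. These two matrices have trace $0$, which is impossible on $\K$.

If there is a fixed point, the matrices are simultaneously triangular, so $\kappa=2$. This reads $x^2+y^2+z^2-xyz=4$. The four terms have modulus one, so $x^2=y^2=1$. The eigenvalues of $A$ and $B$ are then roots of unity. Products of triangular $2\times2$ matrices with diagonal entries of modulus one grow at most linearly.
\end{proof}

To treat the two models together, cut the infinite word before each occurrence of the letter $a$ (with exponent $+1$):
\begin{equation}\label{eq:blocks}
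\xi_1\xi_2\cdots=UX_1X_2\cdots .
\end{equation}
By the Markov property, the blocks $X_i$ are independent and identically distributed. Their lengths, and the length of $U$, have exponential tails.

Let $\mu_\theta$ be the law of $X_1(\theta)$. It has a finite exponential moment, and its support contains $A$ and $AB$. By the law of large numbers and the subadditive ergodic theorem, its Lyapunov exponent is
\begin{equation}\label{eq:beta}
\beta(\theta)=\bar m\,\gamma(\theta),\qquad \bar m=\E|X_1| .
\end{equation}
A finite set of lines which is invariant under $A$ and $AB$ is invariant under the whole group. So $\mu_\theta$ is strongly irreducible whenever the group has no finite orbit on the projective line.

\begin{lemma}\label{lem:range}
We have $0<\lambda<\log\varphi$. If $\gamma(\theta)=\lambda$, then $\mu_\theta$ is strongly irreducible.
\end{lemma}

\begin{proof}
Take $\theta\in\K$ with $x=\sqrt{-1}$. Then $A$ has spectral radius $\varphi$, so by Lemma~\ref{lem:elementary} there is no finite orbit. Thus the support of $\mu_\theta$ generates an unbounded, strongly irreducible group. Furstenberg's theorem \cite{F} gives $\beta(\theta)>0$, and so $\lambda>0$.

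Now let $\gamma(\theta)=\lambda$. Strong irreducibility follows from Lemma~\ref{lem:elementary}. By Burnside's theorem there are four words $g_1,\dots,g_4$ whose values at $\theta$ form a basis of the $2\times2$ matrices. The trace form is nondegenerate, so Theorem~\ref{thm:L} gives
\[
\|w(\theta)\|\le C\max_j|\tr(wg_j)(\theta)|\le C'\varphi^{|w|}\qquad\text{for all }w\in F .
\]
Following the construction of Rota and Strang \cite{RS}, define a norm on $\C^2$ by
\[
|v|_*=\sup_{w\in F}\varphi^{-|w|}\|w(\theta)v\| .
\]
In the corresponding operator norm, $A^{\pm1}$ and $B^{\pm1}$ have norm at most $\varphi$. Since $|\tr AB|=1$, the spectral radius of $AB$ is at most $\varphi$. Hence $\|(AB)^j\|_*<\varphi^{2j}$ for some $j$. In both models, $W_{2j}=(ab)^j$ with positive probability. By subadditivity,
\[
\lambda\le\frac1{2j}\,\E\log\|W_{2j}(\theta)\|_*<\log\varphi .\qedhere
\]
\end{proof}

\subsection{Traces of random products}

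Let $\mu$ be a strongly irreducible probability measure on $\SL_2(\C)$, with a finite exponential moment and Lyapunov exponent $\beta>0$. Let $S_k$ be a product of $k$ independent matrices of law $\mu$.

We use the following large deviation estimate, due to Le Page and Guivarc'h; see \cite[Chapters 13 and 14, in particular Proposition 14.3]{BQ}. For every $\ve>0$ there are $c,C>0$ such that, for all $k$, all unit vectors $v$ and all unit linear forms $\psi$,
\begin{equation}\label{eq:LD}
\PP\left(e^{(\beta-\ve)k}\le|\psi(S_kv)|\le\|S_k\|\le e^{(\beta+\ve)k}\right)\ge1-Ce^{-ck}.
\end{equation}
We need a version for traces which allows a small extra factor.

\begin{lemma}\label{lem:trace}
For every $\ve>0$ there are $\delta,c,C>0$ such that, for all $k$ and all $g\in\SL_2(\C)$ with $\|g\|\le e^{\delta k}$,
\[
\PP\left(|\tr(gS_k)|\le e^{(\beta-\ve)k}\right)\le Ce^{-ck}.
\]
\end{lemma}

\begin{proof}
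We may assume that $\ve<\beta$ and that $k$ is large. Put $\delta=\ve/16$. Write $S_k=S'S''$, where $S'$ has $k'=\lceil\ve k/(4\beta)\rceil$ factors and $S''$ has $k''=k-k'$ factors.

By \eqref{eq:LD}, outside an event of exponentially small probability we have $\|S'\|\ge e^{\beta k'/2}\ge e^{2\delta k}$. As $\|g^{-1}\|=\|g\|$, this gives
\[
\sigma:=\|gS'\|\ge e^{\delta k}.
\]
Condition on such an $S'$. The singular value decomposition of $gS'$ gives unit vectors $v,v'$ and unit forms $\psi,\psi'$ such that
\[
\tr(gS'S'')=\sigma\,\psi(S''v)+\sigma^{-1}\psi'(S''v').
\]
These vectors and forms do not depend on $S''$. Apply \eqref{eq:LD} to $S''$, with $\delta/2$ in place of $\ve$. Outside an event of exponentially small probability, the ratio of the second term to the first has modulus at most $\sigma^{-2}e^{\delta k}\le1/2$. Therefore
\[
|\tr(gS_k)|\ge\tfrac12e^{(\beta-\delta/2)k''}>e^{(\beta-\ve)k}.\qedhere
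\]
\end{proof}

\subsection{The growth rate exists}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
The bounds on $\lambda$ are in Lemma~\ref{lem:range}. Fix a small $\ve>0$. We say that an event is \emph{likely} if its complement has probability at most $Ce^{-cn}$ for some $c,C>0$.

\emph{Upper bound.} The continuous functions $\gamma_{2^j}$ decrease to $\gamma$. By compactness, there is an $m$ such that $\gamma_m<\lambda+\ve$ on the whole of $\K$.

Cut $W_n$ into consecutive pieces of length $m$ and a remainder of length less than $m$. The pieces form a stationary irreducible Markov chain with finitely many states. So it is likely that their empirical distribution is within any prescribed distance of the law of $W_m$, see \cite[Section 3.1]{DZ}. This event does not depend on $\theta$, and the norms of the pieces are bounded uniformly on $\K$. By submultiplicativity, it is likely that
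\[
\max_{\theta\in\K}|\tr W_n(\theta)|\le2\max_{\theta\in\K}\|W_n(\theta)\|\le e^{(\lambda+2\ve)n}.
\]

\emph{Lower bound.} Fix $\theta$ with $\gamma(\theta)=\lambda$. By Lemma~\ref{lem:range} and \eqref{eq:beta}, Lemma~\ref{lem:trace} applies to $\mu_\theta$, with $\beta=\bar m\lambda$. Put $S_k=X_1(\theta)\cdots X_k(\theta)$.

Let $\delta'>0$. By \eqref{eq:blocks} and the exponential tails, it is likely that
\[
W_n=UX_1\cdots X_NR,\qquad |U|,|R|\le\delta'n,\qquad (1-\ve)\frac n{\bar m}\le N\le n,
\]
where $R$ is an initial segment of $X_{N+1}$. In that case
\[
\tr W_n(\theta)=\tr\big((RU)(\theta)\,S_N\big).
\]
To deal with the dependence between $R$, $N$ and the blocks, we take a union bound. Apply Lemma~\ref{lem:trace} to each integer $k$ between $(1-\ve)n/\bar m$ and $n$, and to the value $g$ at $\theta$ of each word of length at most $2\delta'n$. There are at most $n\,4^{2\delta'n+1}$ such pairs. If $\delta'$ is small enough, every pair satisfies $\|g\|\le e^{\delta k}$, and the sum of the exceptional probabilities is still exponentially small. So it is likely that
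\[
\log|\tr W_n(\theta)|\ge(\bar m\lambda-\ve)(1-\ve)\frac n{\bar m}.
\]

Since $\ve$ is arbitrary, the two bounds and \eqref{eq:compare} give the deviation estimates for $L$ and $H$. Almost sure convergence follows from the Borel--Cantelli lemma.
\end{proof}

\subsection{Fluctuations of the degree}

The degree of $f_w$ is studied in \cite{K}. We give a short proof of a formula for it, in the form that we need.

\begin{lemma}\label{lem:degree}
Let $w$ be cyclically reduced of length $n\ge1$. Then $\deg f_w=n-D(w)$, where $D(w)$ is the number of cyclic occurrences of $ba$ and $a^{-1}b^{-1}$ in $w$.
\end{lemma}

\begin{proof}
In \eqref{eq:AB}, replace $(x,y,\zeta)$ by $(tx,ty,t\zeta)$, with $x,y,\zeta$ generic, and let $t\to\infty$. Then $\tr w(A,B)$ has order exactly $t^{\deg f_w}$.

The matrix of each letter $s$ is $t\,c_sr_s+O(1)$, where the column $c_s$ and the row $r_s$ are as follows:
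\[
\begin{array}{c|cccc}
s&a&a^{-1}&b&b^{-1}\\\hline
c_s^{T}&(1,0)&(0,1)&(\zeta,y)&(1,0)\\
r_s&(x,0)&(0,x)&(0,1)&(y,-\zeta)
\end{array}
\]
The scalar $r_sc_{s'}$ vanishes exactly when $s'=s^{-1}$, or when $ss'$ is $ba$ or $a^{-1}b^{-1}$. For the last two words, direct multiplication gives
\[
BA=t\,x^{-1}c_br_a+O(1),\qquad A^{-1}B^{-1}=-t\,c_{a^{-1}}r_{b^{-1}}+O(1).
\]
Their cyclic occurrences in $w$ are disjoint. Regard each occurrence as one factor, and each remaining letter as one factor. This gives $n-D(w)$ factors, each with a leading term of rank one and order $t$. The coefficient of $t^{n-D(w)}$ in the trace is a nonzero multiple of the product of the scalars $r_sc_{s'}$ over the junctions between factors. None of these scalars vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
In model (P), the number $D(W_n)$ differs by at most $1$ from the sum of the indicators of the events $\xi_i\xi_{i+1}=ba$, $i<n$. These indicators form a stationary $1$-dependent sequence of mean $pq$. Its asymptotic variance is
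\[
pq(1-pq)-2p^2q^2=pq(1-3pq).
\]
The central limit theorem for such sequences and Lemma~\ref{lem:degree} give the second statement.

In model (R), let $T=\{b,a^{-1}\}$. The words $ba$ and $a^{-1}b^{-1}$ are exactly the allowed transitions from $T$ to its complement. Whatever the past, the next step crosses between $T$ and its complement with probability $1/3$. So the number of crossings in $W_n$ is binomial, with parameters $n-1$ and $1/3$. The number of crossings which leave $T$ is half of it, up to an error of at most $1$. It is therefore asymptotically normal, with mean $n/6$ and variance $n/18$.

Finally, condition on the event that $W_n$ is cyclically reduced. Let $m=n-\lfloor n^{1/3}\rfloor$. Given $\xi_1,\dots,\xi_m$, this event has probability $3/4+o(1)$, uniformly. So the conditioning changes the law of $W_m$ by $o(1)$ in total variation. The remaining letters change the count by $O(n^{1/3})$, and Lemma~\ref{lem:degree} gives the first statement.
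\end{proof}

\end{document}
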